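\documentclass{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof. }}

\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\ten}{\otimes}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Mark}{\mathbf{Mark}}
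\newcommand{\Real}{\mathbf{Real}}
\newcommand{\Exc}{\mathbf{Exc}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Kl}{\mathrm{Kl}}

\title{Classifying the ambidextrous adjunctions\\ of a Frobenius algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauda proved that a Frobenius algebra in a monoidal category always comes
from an ambidextrous adjunction in a larger 2-category, and that the same is
true one categorical dimension higher. We classify the 2-categories generated
by such adjunctions. The classification holds in every dimension, and more
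generally over any presentably symmetric monoidal base of enrichment, with no
hypothesis on the Frobenius algebra $T$. The solutions correspond to the
$\E_2$-algebras over the centre of $T$ which have the cocentre of $T$ as a
Smith ideal. The Eilenberg-Moore solution is the terminal one. There is also
an initial one, which we compute and show to be the free ambidextrous
adjunction on $T$. Over a stable base, the $\infty$-category of solutions is
that of all $\E_2$-algebras over the Tate-Hochschild cohomology of $T$.
\end{abstract}

\section{Introduction}

If a morphism $F\maps A\to B$ in a 2-category is both left and right adjoint
to $U$, then $UF$ is a Frobenius algebra. Lauda~\cite{Lauda} showed that such
ambidextrous adjunctions, or \emph{ambijunctions}, account for all Frobenius
algebras, provided that one is allowed to adjoin the object $B$. Our purpose
is to find all the ways of adjoining it. Informally, the answer is:
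\begin{quote}
{\it In every categorical dimension, the ambijunctions generating a Frobenius
algebra $T$ are classified by the $\E_2$-algebras over the centre of $T$ which
have the cocentre of $T$ as an ideal.}
\end{quote}

To treat all dimensions together we fix a presentably symmetric monoidal
$\infty$-category $\V$. We work with \emph{$\V$-2-categories}, in which the
2-morphisms between two parallel morphisms form an object of $\V$. Taking $\V$
to be sets or ordinary categories gives weak 2-categories and weak
3-categories, the two dimensions considered in~\cite{Lauda}. Other choices give
$(\infty,n)$-categories, linear 2-categories, or their differential graded
analogues.

Let $T$ be a Frobenius monad on an object $A$ of a $\V$-2-category $\A$. When
$\A$ has one object, this is a Frobenius algebra in a monoidal $\V$-category.
A \emph{realization} of $T$ is a $\V$-2-category which contains $\A$ fully, has
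one further object $B$, and has an ambijunction $F\dashv U\dashv F$ inducing
$T$. We require its 1-morphisms to be generated by those of $\A$ together with
$F$ and $U$. Any ambijunction inducing $T$ gives a realization, by discarding
the objects and 1-morphisms that it does not generate. No condition is placed
on the 2-morphisms.

String diagrams suggest how much freedom there is. Shade the regions labelled
$B$. If an unshaded region meets the boundary of a diagram, then we can bend
the strings until the diagram becomes a 2-morphism of $\A$. So all 2-morphisms
are prescribed by $T$, except for the endomorphisms of $1_B$:
\[
\begin{tikzpicture}[scale=.9]
\filldraw[fill=black!12] (-1.2,-1) rectangle (1.2,1);
\filldraw[fill=white] (0,0) circle (.6);
\draw[dashed] (-1.2,0)--(1.2,0);
\node at (0,.27) {$A$};
\node at (-.88,.7) {$B$};
\filldraw[fill=black!12] (3.3,-1) rectangle (5.7,1);
\fill (4.5,0) circle (.06);
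\node at (4.75,0) {$z$};
\node at (3.62,.7) {$B$};
\end{tikzpicture}
\]
Some endomorphisms, like the one on the left, can be cut along a line that
meets an unshaded region. Diagrams with such a cut are again prescribed by $T$.
They form an object $N_T$, a twisted Hochschild homology of $T$, which we call
the \emph{cocentre}. An arbitrary endomorphism $z$ can be placed between $U$
and $F$, where it gives a bimodule endomorphism of $T$. These form the
\emph{centre} $H_T$. Thus each realization factors a fixed \emph{norm} map
$\nu_T$ as
\begin{equation}\label{eq:factor}
 N_T\longrightarrow \End(1_B)\longrightarrow H_T .
\end{equation}
The middle term is an $\E_2$-algebra. The first map, which need not be
injective, is an ideal in the sense of Smith~\cite{Hovey}.
Theorem~\ref{thm:main} says that the passage to~\eqref{eq:factor} is an
equivalence of $\infty$-categories: every such factorization occurs, and it
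determines the realization with all of its coherence data.

There are two extreme factorizations. The terminal one has $\End(1_B)=H_T$.
For $\V=\Set$ this is the realization found inside the Eilenberg-Moore
completion in~\cite{Lauda}. The initial one has a stronger universal property
(Theorem~\ref{thm:free}):
\begin{quote}
{\it Freely adjoining an ambijunction which generates $T$ leaves $\A$
unchanged, and produces $\End(1_B)=\one\amalg N_T$.}
\end{quote}
The two already differ for the algebra $k[x]/(x^2)$. When $\V$ is stable, the
cofibre of the norm is the Tate-Hochschild cohomology of $T$, and the
classification takes a simpler form (Corollary~\ref{cor:tate}):
\begin{quote}
{\it Over a stable base, a realization of $T$ is the same thing as an
$\E_2$-algebra with a map to the Tate-Hochschild cohomology of $T$.}
\end{quote}

The existence of a realization was first studied by M\"uger~\cite{Muger}, who
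constructed one, and proved a uniqueness statement, under additional
hypotheses. Street~\cite{Street} treated Frobenius monads on categories.
Lauda~\cite{Lauda} then proved existence in all 2-categories and
$\mathbf{Gray}$-categories. In~\cite{Lauda2} he identified the walking
Frobenius algebra with the endomorphisms of an object in the walking
ambijunction; Corollary~\ref{cor:walking} extends this to every $\V$. In higher
dimensions, existence alone follows readily from Lurie's Morita
theory~\cite[\S4.6.5, \S4.8.4]{HA}, and our construction of the terminal
realization is Lauda's bimodule construction in that language. What is new here
is the classification, together with the description and universal property of
the initial realization. Our higher categories are weak, and we make no claim
about semistrict models.

Two older results served as analogies. Busby~\cite{Busby} classified the
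extensions of $C^*$-algebras with a given ideal by maps to the corona algebra,
whose part is played here by Tate-Hochschild cohomology.
Costello~\cite{Costello} showed that Hochschild homology is the universal
closed sector of an open field theory, much as $N_T$ gives the universal
$\End(1_B)$.

The difficulty in the proof is to rebuild a coherent $\V$-2-category
from~\eqref{eq:factor}. Section~\ref{sec:marked} solves the corresponding
problem one dimension lower: it describes all the ways of changing a single
endomorphism object of a $\V$-category. The solution takes the form of
cartesian lifts for a symmetric monoidal functor, so it passes to algebras over
any operad. Section~\ref{sec:class} applies this to the operad which governs
horizontal composition.

\section{Marked categories and Smith ideals}\label{sec:marked}

\subsection{Preliminaries}

From now on `category' means $\infty$-category, and all algebras, modules and
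colimits are homotopy coherent, as in~\cite{HTT,HA}. We write $\one$ for the
unit of $\V$ and $\varnothing$ for its initial object. A \emph{$\V$-module} is
a module over $\V$ in presentable categories, and \emph{$\V$-linear} functors
are required to preserve colimits. An object $x$ of a $\V$-module is
\emph{atomic} if the $\V$-valued functor $\Hom(x,-)$ is $\V$-linear.

Let $\Cat(\V)$ be the category of small Rezk complete $\V$-categories. It is
again presentably symmetric monoidal~\cite{GH,Haugseng}. We shall use the
following facts, which hold for every base $\V$.

\begin{enumerate}[(P1)]
\item For a space $S$, a \emph{graph} on $S$ is a functor $S\times S\to\V$.
Graphs form a monoidal category under matrix multiplication. Its algebras form
the presentable category $\Cat_S(\V)$ of \emph{flagged} $\V$-categories with
object space $S$. Sifted colimits in $\Cat_S(\V)$ are computed on graphs, the
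free object on a graph $G$ is $G^*=\coprod_{n\geq0}G^n$, and every object is a
geometric realization of free ones. Equivalently, a flagged $\V$-category is an
object $C$ of $\Cat(\V)$, its completion, with a map $S\to C^{\simeq}$ which is
surjective on components. A morphism $D\to C$ of flagged $\V$-categories
covering $f\maps S'\to S$ is a morphism $D\to f^*C$ in $\Cat_{S'}(\V)$.
See~\cite{GH,Hinich}.

\item Let $\PSh(C)$ be the $\V$-module of presheaves on $C$. Sending a flagged
$\V$-category to its Yoneda map $S\to\PSh(C)$ is a fully faithful symmetric
monoidal functor into the category of $\V$-modules equipped with a map from a
space. Its image consists of those maps which pick out atomic objects that
generate under colimits and the action of $\V$. In particular, $\V$-functors
$C\to D$ in $\Cat(\V)$ are the $\V$-linear functors $\PSh(C)\to\PSh(D)$ which
preserve representables. See~\cite[\S1]{RZ}.

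\item $\V$-functors from $C$ to a $\V$-module are the same as $\V$-linear
functors out of $\PSh(C)$. For $i\maps C\to D$, the induced functor $i_!$ on
presheaves has restriction $i^*$ as a $\V$-linear right adjoint. If $i$ is
fully faithful then $i^*i_!\simeq1$, and for $x,y\in D$ we have
$(i_!i^*y)(x)\simeq\int^{z\in C}D(x,z)\ten D(z,y)$. This coend is the geometric
realization of the bar construction
\[
 [n]\longmapsto\colim_{z_0,\dots,z_n}
 D(x,z_0)\ten D(z_0,z_1)\ten\dots\ten D(z_n,y),
\]
where the $z_r$ run over the object space of any flagging of $C$.
See~\cite{Hinich,Hinich2,Heine}.

\item Let $T$ be an algebra in a presentably monoidal category $\bM$, and let
$\mathbf{N}$ be a presentable right $\bM$-module. Evaluation at $T$ is an
equivalence from the category of colimit preserving $\bM$-linear functors
$\LMod_T(\bM)\to\mathbf{N}$ to $\RMod_T(\mathbf{N})$.
See~\cite[Theorem 4.8.4.1]{HA}.
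\end{enumerate}

\subsection{Smith ideals}

Let $\W=\Fun([1],\V)$. We write its objects as arrows $w=(sw\to tw)$, and give
it the pushout product
\[
 w\pp w'=\Big(\,(sw\ten tw')\amalg_{sw\ten sw'}(tw\ten sw')
 \longrightarrow tw\ten tw'\,\Big).
\]
This is Day convolution for the operation $\min$ on $[1]$, so $\W$ is
presentably symmetric monoidal. Putting $\iota X=(\varnothing\to X)$ and
$dX=(1_X\maps X\to X)$, we have adjunctions
\[
 \iota\dashv t\dashv d\dashv s .
\]
All four functors preserve colimits, and $\iota$ and $t$ are symmetric
monoidal. Since $dX\pp w\simeq d(X\ten tw)$, the product of an invertible arrow
with any arrow is invertible.

\begin{defn}
An {\em $\E_n$-ideal} is an $\E_n$-algebra in $\W$. A morphism of $\E_n$-ideals
is {\em excisive} if its image under $s$ is invertible. For an $\E_2$-ideal
$R$, we denote by $\Exc(R)$ the full subcategory of $\Alg_{\E_2}(\W)_{/R}$ on
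the excisive morphisms.
\end{defn}

For $n=1$ these are the Smith ideals of~\cite{Hovey}. If $R=(N\to H)$, then an
object of $\Exc(R)$ is a factorization $N\to Z\to H$ through an $\E_2$-algebra
$Z$ over $H$, in which $N$ is compatibly an ideal of $Z$.

\begin{lem}\label{lem:initial}
Let $R=(N\to H)$ be an $\E_2$-ideal. There is an excisive morphism
\[
 R^0=(N\to\one\amalg N)\longrightarrow R
\]
such that $\Map(R^0,-)$ inverts every excisive morphism of $\E_2$-ideals. In
particular $R^0$ is initial in $\Exc(R)$.
\end{lem}

\Proof The invertible arrows form a full subcategory of $\W$ which is closed
under $\pp$ and has the coreflection $ds$. Hence $ds$ also defines a
coreflection on nonunital $\E_2$-algebras, and $dN=dsR\to R$ is a map of
nonunital $\E_2$-algebras. Let $R^0$ be obtained from $dN$ by freely adjoining
a unit~\cite[\S5.4.4]{HA}. Its underlying arrow is
$\iota\one\amalg dN=(N\to\one\amalg N)$, and the induced map to $R$ is
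excisive. For any $\E_2$-ideal $R'$ we have
\[
 \Map(R^0,R')\simeq\Map_{\rm nonunital}(dN,R')
 \simeq\Map_{\rm nonunital}(dN,dsR'),
\]
and $ds$ inverts excisive morphisms. \qed

\medskip

The next lemma rests on the correspondence between ideals and quotients, which
for model categories is in~\cite{Hovey}.

\begin{lem}\label{lem:stable}
Suppose that $\V$ is stable, and let $R=(N\to H)$ be an $\E_2$-ideal. Then the
cofibre $H/N$ is an $\E_2$-algebra, and $(N\to Z)\mapsto Z/N$ is an equivalence
\[
 \Exc(R)\simeq\Alg_{\E_2}(\V)_{/(H/N)} .
\]
Its inverse sends $Q\to H/N$ to $N\to H\times_{H/N}Q$.
\end{lem}

\Proof By the universal property of Day convolution, an idempotent algebra in a
presentably symmetric monoidal $\V$-module determines a symmetric monoidal
$\V$-linear functor out of $\W$, taking $\iota\one\to d\one$ to the unit map of
the algebra. Apply this to the idempotent algebra $(\one\to0)$ in
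$\Fun([1],\V)$ with its \emph{pointwise} tensor product. The resulting functor
agrees with $w\mapsto(tw\to\cofib w)$ on $\iota\one\to d\one$, and hence
everywhere. By stability it is an equivalence.

Thus $\E_2$-ideals are the same as morphisms of $\E_2$-algebras. An object of
$\Exc(R)$ becomes a square of $\E_2$-algebras, from $Z\to Q$ to $H\to H/N$,
which induces an equivalence on fibres. These are exactly the pullback squares,
and a pullback square is determined by $Q\to H/N$. \qed

\subsection{The ideal of a marked category}

\begin{defn}
A {\em marked category} consists of a $\V$-category $C\in\Cat(\V)$, a replete
full subcategory $I$ of {\em marked} objects, and either one base point
$c\in C$ or none. We require each object of $C$ to be marked or equivalent to
the base point. The base point is allowed to be marked.
\end{defn}

A morphism of marked categories is a $\V$-functor which preserves marked
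objects and is compatible with base points. In particular, there is no morphism
from a pointed marked category to an unpointed one. Marked categories form a
symmetric monoidal category $\Mark$. In $C\ten C'$ we mark the objects
equivalent to a pair with at least one marked entry, and we take $(c,c')$ as
base point when both factors are pointed. The unit is the pointed unit
$\V$-category with nothing marked.

For a pointed marked category put
\[
 N(C)=\int^{x\in I}C(c,x)\ten C(x,c).
\]
Let $\Q$ be the symmetric monoidal category of flagged $\W$-categories whose
object space is a point or is empty. It consists of the $\E_1$-ideals together
with an extra initial object $\emptyset$, which absorbs tensor products.

\begin{prop}\label{prop:Phi}
There is a symmetric monoidal functor $\Phi\maps\Mark\to\Q$ which sends
unpointed marked categories to $\emptyset$, and sends a pointed one to the
composition map
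\[
 \Phi C=\big(N(C)\to C(c,c)\big).
\]
The symmetric monoidal functor $t\Phi$ takes the endomorphism algebra of the
base point, and this algebra acts on $N(C)$ by composition on the two sides.
\end{prop}

\Proof The $\W$-module $\W\ten_\V\PSh(C)$ is the category of arrows in
$\PSh(C)$. For $x\in C$, the $\W$-valued hom from $\iota x$ to an arrow $w$ is
$w(x)$. Let $L(C)$ be the $\W$-linear localization of this module at the maps
\begin{equation}\label{eq:loc}
 \iota x\longrightarrow dx=d\one\ten\iota x,\qquad x\in I .
\end{equation}
The right adjoint of $d\one\pp-=dt$ is $ds$. So $w$ is local precisely when
$w(x)$ is invertible for all $x\in I$. Local objects are therefore closed under
colimits and the action of $\W$. It follows that the image $\bar y$ of
$\iota y$ in $L(C)$ is atomic for every $y\in C$.

The tensor product $L(C)\ten_\W L(C')$ is the localization of
$\W\ten_\V\PSh(C\ten C')$ at the products of a map~\eqref{eq:loc} in one factor
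with a generator $\iota y$ in the other. These are the maps~\eqref{eq:loc} for
$C\ten C'$. Since factoring through a localization is a property, $L$ inherits
the structure of a symmetric monoidal functor from $\W\ten_\V\PSh(-)$.

Define $\Phi C$ to be the flagged $\W$-category which corresponds under (P2) to
the submodule of $L(C)$ generated by $\bar c$, or to the trivial submodule if
there is no base point. Thus $\Phi C=\End(\bar c)$ in the pointed case. Passing
to the generated submodule is a coreflection, so $\Phi$ is lax symmetric
monoidal. It is strong because homs between atomic objects are multiplied under
tensor products of modules. Base change along $t\maps\W\to\V$
inverts~\eqref{eq:loc} and so takes $L(C)$ to $\PSh(C)$. This identifies
$t\Phi$.

It remains to compute $\End(\bar c)$. Let $i\maps I\to C$ be the inclusion.
Then $J=i_!i^*$ is the coreflection of $\PSh(C)$ onto the submodule generated
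by $I$. The arrow $(Jy\to y)$ is local, because $i^*Jy\simeq i^*y$. The map
$\iota y\to(Jy\to y)$ is a pushout of $\iota Jy\to dJy$, which is built from the
maps~\eqref{eq:loc} by colimits and the action of $\V$. Hence
$\bar y=(Jy\to y)$, and
\[
 \Hom(\bar x,\bar y)=\big((Jy)(x)\to C(x,y)\big).
\]
This is $\V$-natural in $x$ and $y$, and it is natural in $C$ by the universal
property of the coreflection. Now put $x=y=c$ and use (P3). \qed

\medskip

Let $S=S_0\amalg\{c\}$, where $S_0$ is any space. An object of $\Cat_S(\V)$
gives a pointed marked category, by completing it and marking the image of
$S_0$. We may therefore apply $\Phi$ to it. The following computation is the
main step in the paper.

\begin{lem}\label{lem:free}
The functor $\Phi\maps\Cat_S(\V)\to\Alg(\W)$ preserves sifted colimits.
Moreover, let $G$ be a graph on $S$, let $R'\to R$ be an excisive morphism of
$\E_1$-ideals, and let $\Phi(G^*)\to R$ be any morphism. Then applying $t$ and
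restricting to $G(c,c)$ gives an equivalence
\[
 \Map_{/R}\big(\Phi(G^*),R'\big)\simeq\Map_{/tR}\big(G(c,c),tR'\big).
\]
\end{lem}

\Proof Each term of the bar construction for $N(C)$ is a colimit of finite
tensor products of hom objects, so it preserves sifted colimits in $C$. Sifted
colimits in $\Alg(\W)$ are computed in $\W$. This proves the first assertion.

For the second, write $G$ as a block matrix with respect to
$\{c\}\amalg S_0$:
\[
 G=\begin{pmatrix}X&\beta\\ \gamma&\alpha\end{pmatrix}.
\]
Juxtaposition will denote matrix multiplication, and we read paths from left to
right. Put $Y=\beta\alpha^*\gamma$. This is the object of paths which leave
$c$, stay in $S_0$, and then return to $c$. Let $Z=G^*(c,c)$, and let $E$ be
the block of $G^*$ on $S_0\times S_0$. Cut a loop at each of its visits to $c$,
cut a path from $c$ to $S_0$ at its first visit to $S_0$, and cut a path from
$S_0$ to $c$ at its first visit to $c$. This gives
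\[
 Z\simeq(X\amalg Y)^*,\qquad
 G^*\simeq\begin{pmatrix}Z&X^*\beta E\\ \alpha^*\gamma Z&E\end{pmatrix}.
\]
The upper right block is a free right $E$-module, so
\begin{equation}\label{eq:N}
 N(G^*)\simeq(X^*\beta E)\ten_E(\alpha^*\gamma Z)\simeq X^*\ten Y\ten Z .
\end{equation}
The equivalence from right to left is obtained from the evident map
$Y\to N(G^*)$ by letting $X^*$ act on the left and $Z$ on the right.

The maps $X\to Z$ and $Y\to N(G^*)$ define a map
$\iota X\amalg dY\to\Phi(G^*)$. Extend it to a morphism
$\theta\maps\Lambda\to\Phi(G^*)$, where $\Lambda$ is the free algebra in $\W$
on $\iota X\amalg dY$. We claim that $\theta$ is invertible. The map $t\theta$
is the equivalence $(X\amalg Y)^*\simeq Z$, so we must examine $s\theta$.

The algebra $\Lambda$ is the coproduct of all words in $\iota X$ and $dY$.
Write $\Lambda=\iota(X^*)\amalg\Lambda_+$, where $\Lambda_+$ consists of the
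words containing $dY$. Then $\Lambda_+$ is an invertible arrow, and
$s\Lambda=s\Lambda_+$. Multiplication in $\Lambda$, together with the counit
$\iota t\Lambda\to\Lambda$, gives a map
\[
 m\maps\iota(X^*)\pp dY\pp\iota(t\Lambda)\longrightarrow\Lambda_+ .
\]
Cutting each word at its first letter $Y$ shows that $tm$ is invertible. The
domain and codomain of $m$ are invertible arrows, so $sm$ is invertible too.
Since $\theta$ is an algebra map, $s\theta\circ sm$ is the
equivalence~\eqref{eq:N}. Therefore $s\theta$ is invertible, proving the claim.

Finally, the adjunctions $\iota\dashv t$ and $d\dashv s$ give
\[
 \Map_{/R}(\Lambda,R')\simeq\Map_{/tR}(X,tR')\times\Map_{/sR}(Y,sR').
\]
The second factor is contractible because $R'\to R$ is excisive. \qed

\subsection{Changing an endomorphism object}

\begin{defn}
A morphism $q\maps C'\to C$ of marked categories is {\em tight} if
\begin{itemize}
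\item $C'$ and $C$ are both pointed or both unpointed,
\item $q$ restricts to an equivalence between the marked subcategories, and
\item $C'(x,y)\to C(qx,qy)$ is invertible whenever $x$ or $y$ is marked.
\end{itemize}
\end{defn}

So a tight morphism can alter only the endomorphisms of the base point. In what
follows we count the identity of $\emptyset\in\Q$ as excisive.

\begin{thm}[The lifting theorem]\label{thm:lift}
\mbox{}
\begin{enumerate}[\rm(a)]
\item If $q$ is tight, then $\Phi q$ is excisive and $q$ is $\Phi$-cartesian.
\item For every marked category $C$, every excisive morphism $R\to\Phi C$ is
the image of a tight morphism $C'\to C$.
\end{enumerate}
\end{thm}

\Proof Both statements are trivial for unpointed $C$, so let $C$ be pointed.
Flag each marked category by the disjoint union of its space of marked objects
and its base point, if it has one. By (P1), morphisms of marked categories are
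then the morphisms of flagged $\V$-categories which preserve the two summands.
A tight morphism $q\maps C'\to C$ becomes an equivalence on object spaces, and
on all hom objects except the one at $(c,c)$.

(a) The bar construction for $N(C)$ does not involve the entry at $(c,c)$, so
$\Phi q$ is excisive. Given $f\maps D\to C$, we must show that the map
\begin{equation}\label{eq:cart}
 \Map_{/C}(D,C')\longrightarrow\Map_{/\Phi C}(\Phi D,\Phi C')
\end{equation}
is an equivalence. Let $S$ be the object space of $D$. The left side is the
space of lifts of $D\to f^*C$ along $f^*C'\to f^*C$ in $\Cat_S(\V)$. If $D$ is
unpointed, this last map is invertible and both sides are contractible.

Otherwise write $S=S_0\amalg\{c\}$. Keep $f^*C$ and $f^*C'$ fixed, and let $D$
vary over all of $\Cat_S(\V)_{/f^*C}$. By Lemma~\ref{lem:free}, both sides
of~\eqref{eq:cart} take sifted colimits in $D$ to limits. We may thus assume
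that $D=G^*$. The left side is then the space of lifts of the graph map
$G\to f^*C$, which is the space of lifts of $G(c,c)\to C(c,c)$ to $C'(c,c)$.
Lemma~\ref{lem:free} identifies the right side with the same space, compatibly
with~\eqref{eq:cart}.

(b) Now let $S$ be the object space of $C$, and put $Z=C(c,c)$. Consider the
presheaf
\[
 h(D)=\Map_{/\Phi C}(\Phi D,R)
\]
on $\Cat_S(\V)_{/C}$. By Lemma~\ref{lem:free} it takes sifted colimits to
limits, and
\begin{equation}\label{eq:h}
 h(G^*)\simeq\Map_{/Z}\big(G(c,c),tR\big)
\end{equation}
naturally in graphs $G$ over $C$. Formula~\eqref{eq:h} shows that $h$ takes
finite coproducts of free objects, including the empty coproduct, to products.
If $D=|D_\bullet|$ and $D'=|D'_\bullet|$ are resolutions by free objects, then
$D\amalg D'=|D_\bullet\amalg D'_\bullet|$. So $h$ takes all finite coproducts
to products, and hence all colimits to limits. By
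\cite[Proposition 5.5.2.2]{HTT} it is represented by some $q\maps C'\to C$,
with a universal morphism $u\maps\Phi C'\to R$ over $\Phi C$.

By~\eqref{eq:h}, composition with $tu$ gives an equivalence
\[
 \Map_{/C}(G,C')\simeq\Map_{/Z}\big(G(c,c),tR\big)
\]
for every graph $G$ over $C$. Taking graphs with $G(c,c)=\varnothing$, we see
that $q$ is invertible away from $(c,c)$. Its completion is therefore tight.
Taking graphs supported at $(c,c)$, we see that $tu$ is invertible. Finally,
$\Phi q$ and $R\to\Phi C$ are both excisive, so $su$ is invertible. Thus $u$ is
an equivalence. \qed

\begin{cor}\label{cor:operad}
Let $\cO$ be a coloured operad and let $K$ be an $\cO$-algebra in $\Mark$. Then
$\Phi$ induces an equivalence between
\begin{itemize}
\item the full subcategory of $\Alg_\cO(\Mark)_{/K}$ on the morphisms which are
tight at every colour, and
\item the full subcategory of $\Alg_\cO(\Q)_{/\Phi K}$ on the morphisms which
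are excisive at every colour.
\end{itemize}
A morphism of the first kind is cartesian for
$\Alg_\cO(\Mark)\to\Alg_\cO(\Q)$, and it is invertible at a given colour if and
only if its image is.
\end{cor}

\Proof Give arrow categories the pointwise tensor product, and consider the
symmetric monoidal functor
\[
 \Ar(\Mark)\longrightarrow\Ar(\Q)\times_\Q\Mark,\qquad
 (q\maps C'\to C)\longmapsto(\Phi q,C).
\]
If $q$ is $\Phi$-cartesian, this functor is an equivalence on the space of maps
from any arrow to $q$. This applies in particular to maps from a tensor product
of arrows. By Theorem~\ref{thm:lift}, the functor therefore restricts to an
equivalence from the full suboperad on the tight arrows to the full suboperad
on the pairs whose first entry is excisive. Take $\cO$-algebras, and then
fibres over $K$, to obtain the asserted equivalence.

The statement about mapping spaces allowed arbitrary domains. So it also holds
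for maps from an arbitrary $\cO$-algebra in $\Ar(\Mark)$ to one whose values are
tight, and this gives the cartesian property. Lastly, a cartesian morphism is
invertible exactly when its image is. \qed

\section{Classification}\label{sec:class}

\subsection{Realizations}

A \emph{$\V$-2-category} with set of objects $O$ is an object of
$\Cat_O(\Cat(\V))$. Equivalently, it is an algebra in $\Cat(\V)$ over the
ordinary operad $\cO_O$, with colours $O\times O$, whose algebras are
categories with object set $O$. We compose 1-morphisms from right to left, and
write $\Hom(X,Y)\in\V$ for the object of 2-morphisms from $X$ to $Y$.
Adjunctions are understood in the homotopy bicategory. Composition with an
adjunction gives $\V$-enriched adjunctions between hom categories.

\begin{defn}
A {\em Frobenius monad} on an object $A$ of a $\V$-2-category $\A$ is an
algebra $T$ in $\A(A,A)$, with multiplication $\mu$, together with a 2-morphism
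$\varepsilon\maps T\To1_A$ such that $\varepsilon\mu$ is the counit of an
adjunction $T\dashv T$.
\end{defn}

This is the definition used in~\cite{Street,Lauda}, with $T$ now coherently
associative.

\begin{defn}\label{def:gen}
Let $T$ be a Frobenius monad on $A$. A morphism $F\maps A\to B$ with a right
action of $T$ {\em generates $T$ ambidextrously} if
\begin{enumerate}[\rm(i)]
\item $F$ has a right adjoint $U$, and the mate $T\To UF$ of the action is
invertible, and
\item the composite of $UF\simeq T$ with $\varepsilon$ is the counit of an
adjunction $U\dashv F$.
\end{enumerate}
\end{defn}

Condition (i) makes $T$ the endomorphism algebra of $F$, which is the usual
coherent way to say that $T$ is the monad of $F\dashv U$; see
\cite[\S4.7.1, \S4.7.3]{HA}. Both conditions are properties of the module $F$,
and both are preserved by $\V$-2-functors.

For the rest of the paper, fix a small $\V$-2-category $\A$ with object set
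$O$, and a Frobenius monad $T$ on $A\in O$. Put $O^+=O\amalg\{B\}$.

\begin{defn}\label{def:real}
A {\em realization} of $T$ consists of
\begin{itemize}
\item a $\V$-2-category $\K$ with object set $O^+$,
\item an identification of the restriction of $\K$ to $O$ with $\A$, and
\item a right $T$-module $F\maps A\to B$ which generates $T$ ambidextrously,
\end{itemize}
such that every 1-morphism of $\K$ is equivalent to $1_B$ or to one of
\begin{equation}\label{eq:list}
 X,\qquad FX,\qquad XU,\qquad FXU,
\end{equation}
where $X$ is a 1-morphism of $\A$.
\end{defn}

Let $f\maps\A\to\A'$ be a $\V$-2-functor and let $(\K',F')$ be a realization of
$fT$. A \emph{morphism $\K\to\K'$ over $f$} is an extension $g$ of $f$ with
$gB=B$, together with an equivalence of modules $gF\simeq F'$. Realizations of
$T$ and morphisms over the identity form a category $\Real(T)$.

We call the 1-morphisms equivalent to those in~\eqref{eq:list} \emph{marked}.
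Since $UF\simeq T$, they are closed under composition with arbitrary
1-morphisms on either side. Point each endomorphism category of $\K$ at the
identity, and leave the other hom categories unpointed. This makes $\K$ into an
$\cO_{O^+}$-algebra in $\Mark$.

\begin{lem}\label{lem:tight}
A morphism $g\maps\K\to\K'$ in $\Real(T)$ is tight at $(B,B)$, and is an
equivalence on every other hom category.
\end{lem}

\Proof The functor $g$ preserves $F$, $U$ and both adjunctions. It is therefore
essentially surjective on each hom category and on its marked part. For
1-morphisms $X,Y$ of $\A$, the adjunction $F\dashv U$ gives
\[
 \Hom(FX,FY)\simeq\Hom(X,TY),\qquad \Hom(XU,YU)\simeq\Hom(X,YT),
\]
whenever these expressions are defined. The equivalences commute with $g$, so
$g$ is an equivalence away from $(B,B)$. For $P\maps B\to A$ and
$Q\maps B\to B$, the two adjunctions give
\[
 \Hom(FP,Q)\simeq\Hom(P,UQ),\qquad \Hom(Q,FP)\simeq\Hom(UQ,P),
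\]
again compatibly with $g$. The right sides are hom objects of $\K(B,A)$, where
$g$ is an equivalence. Every marked endomorphism of $B$ has the form $FP$, so
$g$ is tight at $(B,B)$. \qed

\subsection{The bimodule realization}

Put $M=\A(A,A)$ and $\bM=\PSh(M)$. Let $\X$ be the $\Cat(\V)$-module of
$\Cat(\V)$-valued presheaves on $\A$. We regard it as a large $\V$-2-category,
and identify the objects of $\A$ with their representable presheaves.

\begin{prop}\label{prop:kleisli}
There are an object $B_T$ of $\X$ and a right $T$-module $F_T\maps A\to B_T$
with the following properties.
\begin{enumerate}[\rm(a)]
\item For $Y\in\X$, composition with $F_T$ identifies morphisms $B_T\to Y$ with
right $T$-modules in $Y(A)$.
\item Every morphism from an object of $\A$ to $B_T$ is equivalent to $F_TX$ for
some 1-morphism $X$ of $\A$.
\item $F_T$ generates $T$ ambidextrously. We write $U_T$ for its adjoint.
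\item $\X(B_T,B_T)$ is a full monoidal $\V$-subcategory of the $T$-bimodules in
$\bM$. Here $1_{B_T}$ corresponds to $T$, and $F_TXU_T$ to $T\ten X\ten T$.
\end{enumerate}
\end{prop}

\Proof Let $\Kl\subseteq\LMod_T(\bM)$ be the full $\V$-subcategory on the free
modules $T\ten X$ with $X\in M$. These are atomic generators, and they are
stable under the right action of $M$. By (P2), $\Kl$ is a right $M$-module in
$\Cat(\V)$ with $\PSh(\Kl)\simeq\LMod_T(\bM)$. Also by (P2), for any right
$M$-module $D$, the $M$-linear functors $\Kl\to D$ are the $\bM$-linear functors
$\LMod_T(\bM)\to\PSh(D)$ which send $T$ to a representable. By (P4) these are
the right $T$-modules in $D$.

Let $j$ be the inclusion of the full sub-2-category of $\A$ on the object $A$.
Presheaves on this sub-2-category are right $M$-modules. By (P3), $j_!$ embeds
them fully faithfully in $\X$, sends $M$ to $A$, and has right adjoint
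$Y\mapsto Y(A)$. Define $B_T=j_!\Kl$, and let $F_T$ be the image of the free
module functor $M\to\Kl$. This proves (a). Taking $D=\Kl$ above proves (d),
where $U_T$ is the image of the forgetful functor $\Kl\to M$.

For $A'\in O$ we have $B_T(A')=\Kl\ten_M\A(A',A)$. A colimit cocone in
$\Cat(\V)$ is jointly essentially surjective. So each object of $B_T(A')$ comes
from a pair $(T\ten X,X')$, and is then equivalent to $F_TXX'$. This proves
(b).

Condition (i) of Definition~\ref{def:gen} holds by the free-forgetful
adjunction. For condition (ii), it suffices to show that $\varepsilon$ induces
an equivalence
\[
 \Map(Y,F_TX)\longrightarrow\Map(U_TY,X)
\]
for all $Y\maps C\to B_T$ and $X\maps C\to A$, where $C$ is $A$ or $B_T$. In the
first case $Y$ is a left $T$-module and $X$ is an object of $\bM$. In the second
case $Y$ is a bimodule and $X$ is a right module. In both cases $F_T$ acts as
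$T\ten-$ and $U_T$ forgets the left action. The map is defined for all such
modules in $\bM$, and both sides take colimits in $Y$ to limits. So we may
assume that $Y=T\ten Y'$ is free on the left. The map is then
\[
 \Map(Y',T\ten X)\longrightarrow\Map(T\ten Y',X),\qquad
 \phi\longmapsto(\varepsilon\mu\ten X)\circ(T\ten\phi).
\]
It is an equivalence because $\varepsilon\mu$ is the counit of $T\dashv T$.
\qed

\medskip

Let $\K_T$ be the realization obtained from $\X$ by keeping the objects of
$\A$, the object $B=B_T$, and the 1-morphisms allowed by
Definition~\ref{def:real}.

\begin{prop}\label{prop:terminal}
Let $\K$ be a realization of $T$, let $f\maps\A\to\A'$ be a $\V$-2-functor, and
put $T'=fT$. The space of morphisms $\K\to\K_{T'}$ over $f$ is contractible. In
particular, $\K_T$ is terminal in $\Real(T)$.
\end{prop}

\Proof Let $i\maps\A\to\K$ be the inclusion. The module $F$ classifies a map
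$B_T\to i^*B=\K(-,B)$ in $\X$. At each object of $\A$ this map sends $F_TX$ to
$FX$, so it is essentially surjective. It is fully faithful by
Proposition~\ref{prop:kleisli}(b), because $\Hom(F_TX,F_TY)$ and $\Hom(FX,FY)$
are both identified with $\Hom(X,TY)$ by means of the $T$-actions. Thus
$B_T\simeq i^*B$.

Write $\X'$ for the presheaves on $\A'$. By Proposition~\ref{prop:kleisli}(a),
$f_!B_T$ and $B_{T'}$ corepresent the same functor on $\X'$. Hence
$B_{T'}\simeq f_!i^*B$, compatibly with the universal modules.

By (P3), an extension of $\A\to\A'\to\X'$ to $\K$ is a $\Cat(\V)$-linear functor
$y$ from presheaves on $\K$ to $\X'$, with an equivalence $yi_!\simeq f_!$. A
morphism $\K\to\K_{T'}$ over $f$ is such a $y$ together with an equivalence
$(B_{T'},F_{T'})\simeq(yB,yF)$. Indeed, $y$ then automatically carries the
1-morphisms of $\K$ to those of $\K_{T'}$. By
Proposition~\ref{prop:kleisli}(a), this additional datum amounts to a condition
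on $y$: the map $B_{T'}\to yB$ classified by $yF$ must be invertible.

That map is the component at $B$ of the counit
\[
 f_!i^*\simeq yi_!i^*\longrightarrow y .
\]
The components at the objects of $\A$ are always invertible, so the condition
says that the counit is invertible. Now $y\mapsto yi_!$ has the fully faithful
left adjoint $y_0\mapsto y_0i^*$, and the condition says that $y$ belongs to
the image of this left adjoint. The space of such $y$ lying over $f_!$ is
contractible. \qed

\subsection{The ambijunctions of a Frobenius monad}

Apply $\Phi$ to a realization $\K$. The result is an $\cO_{O^+}$-algebra in $\Q$
whose off-diagonal entries are $\emptyset$. Such an algebra is a family of
algebras in $\Alg(\W)$ indexed by $O^+$. By Dunn additivity
\cite[Theorem 5.1.2.2]{HA}, it is a family of $\E_2$-ideals. We write
$\Phi_B\K$ for the member indexed by $B$. Its target is the $\E_2$-algebra
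$\End(1_B)$.

\begin{defn}
The {\em norm} of $T$ is the $\E_2$-ideal $\nu_T=\Phi_B\K_T$. By
Propositions~\ref{prop:Phi} and~\ref{prop:kleisli}, its underlying arrow is the
composition map
\[
 N_T=\int^{P}\Hom_{T,T}(T,P)\ten\Hom_{T,T}(P,T)\longrightarrow
 \Hom_{T,T}(T,T)=H_T ,
\]
where $P$ runs over the full $\V$-category of bimodules $T\ten X\ten T$ with
$X\in M$. We call $N_T$ the {\em cocentre} and $H_T$ the {\em centre} of $T$.
\end{defn}

\begin{thm}[The classification theorem]\label{thm:main}
Let $\V$ be presentably symmetric monoidal, and let $T$ be a Frobenius monad in
a small $\V$-2-category. Then $\Phi_B$ induces an equivalence of categories
\[
 \Real(T)\simeq\Exc(\nu_T),\qquad
 \K\longmapsto\big(N_T\to\End(1_B)\to H_T\big).
\]
\end{thm}

\Proof Let $\mathcal{T}$ be the full subcategory of
$\Alg_{\cO_{O^+}}(\Mark)_{/\K_T}$ on the morphisms which are tight at $(B,B)$
and invertible at all other colours. Corollary~\ref{cor:operad} shows that
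$\Phi_B$ is an equivalence $\mathcal{T}\simeq\Exc(\nu_T)$.
Proposition~\ref{prop:terminal} and Lemma~\ref{lem:tight} give a functor
\[
 \Real(T)\simeq\Real(T)_{/\K_T}\longrightarrow\mathcal{T},
\]
and we must show that it is an equivalence.

Let $p\maps\K\to\K_T$ be an object of $\mathcal{T}$. It is invertible on the
restriction to $O$ and at $(A,B)$. So the identification with $\A$ and the
module $F_T$ lift along $p$, each in a contractible space of ways. For the same
reason, a morphism in $\mathcal{T}$ is compatible with these lifts in a
contractible space of ways. Our functor is therefore fully faithful. It is
essentially surjective provided that the lifted data $(\K,F)$ always form a
realization.

To check this, lift $U_T$ to $U\maps B\to A$, using that $p$ is invertible at
$(B,A)$. The units and counits of the two adjunctions belong to
\[
 \Hom(1_A,UF),\quad\Hom(UF,1_A),\quad\Hom(FU,1_B),\quad\Hom(1_B,FU).
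\]
The morphism $FU$ is marked, since $F$ is. So $p$ is invertible on all four
objects, and the units and counits lift. The triangle identities are equations
in $\K(A,B)$ and $\K(B,A)$, so they hold because they hold in $\K_T$. The
remaining requirements of Definition~\ref{def:gen} concern $\K(A,A)$, and hold
for the same reason. Finally, $p$ is an equivalence on marked subcategories, so
the marked 1-morphisms of $\K$ are exactly those of~\eqref{eq:list}. By the
definition of a marked category, any other 1-morphism is equivalent to $1_B$.
\qed

\medskip

In particular, $\Real(T)$ depends only on the algebra $T$ in $\A(A,A)$. It does
not depend on the choice of the Frobenius form $\varepsilon$, or on the other
objects of $\A$.

By Lemma~\ref{lem:initial} there is an initial realization, which we call
$\K_T^0$. We next show that it is initial among all ambijunctions inducing the
image of $T$, including those in a $\V$-2-category where $\A$ does not embed.

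\begin{thm}\label{thm:free}
In $\K^0_T$ we have $\End(1_B)\simeq\one\amalg N_T$. Let $f\maps\A\to\cL$ be any
$\V$-2-functor, and let $F'\maps fA\to B'$ be a module which generates $fT$
ambidextrously. Then the space of extensions $g\maps\K_T^0\to\cL$ of $f$ with
$gB=B'$, equipped with an equivalence of modules $gF\simeq F'$, is contractible.
\end{thm}

\Proof The first assertion follows from Lemma~\ref{lem:initial} and
Theorem~\ref{thm:main}. For the second, pull $\cL$ back along the map from $O^+$
to its objects, and let $\A'$ be the part on $O$. Then discard the 1-morphisms
which are not generated by $\A'$, $F'$ and the adjoint of $F'$. Neither step
changes the space of extensions. So we may assume that $f\maps\A\to\A'$ is the
identity on objects, and that $\cL$ is a realization of $T'=fT$. The space in
question is then that of morphisms $\K_T^0\to\cL$ over $f$.

Let $p\maps\cL\to\K_{T'}$ be the map to the terminal realization. By
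Proposition~\ref{prop:terminal}, the space of morphisms
$h\maps\K^0_T\to\K_{T'}$ over $f$ is contractible. It therefore suffices to show
that the space of lifts of $h$ along $p$ is contractible. As $p$ is invertible
on $\A'$ and at $(A,B)$, these are the same as lifts in
$\Alg_{\cO_{O^+}}(\Mark)$. By Lemma~\ref{lem:tight} and
Corollary~\ref{cor:operad}, $p$ is cartesian. So they are also the same as
lifts of $\Phi_Bh$ along the excisive morphism $\Phi_Bp$. This space is
contractible by Lemma~\ref{lem:initial}. \qed

\begin{cor}
Let $1\leq n\leq\infty$. Every Frobenius algebra in a monoidal
$(\infty,n)$-category $M$ is generated by an ambijunction $F\maps A\to B$ in an
$(\infty,n+1)$-category $\K$ with $\K(A,A)\simeq M$. The realizations are
classified by $\Exc(\nu_T)$, and they include an initial and a terminal one.
\end{cor}

\Proof Take $\V$ to be the cartesian closed presentable category of
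$(\infty,n-1)$-categories, and $\A$ to be the one-object $\V$-2-category defined
by $M$. \qed

\medskip

For the next statement, an \emph{ambijunction} is a morphism $F$ admitting a
right adjoint $U$, together with a 2-morphism $UF\To1$ which is the counit of an
adjunction $U\dashv F$.

\begin{cor}\label{cor:walking}
If $\A$ is freely generated by the Frobenius monad $T$, then $\K_T^0$ is freely
generated by an ambijunction. Thus, over every base $\V$, the walking Frobenius
monad embeds fully faithfully in the walking ambijunction.
\end{cor}

\Proof For an ambijunction, the endomorphism algebra $UF$ of $F$ is unique up to
contractible choice. The given counit $\varepsilon$ makes it a Frobenius monad,
since $\varepsilon\mu$ is the counit of the composite adjunction $UF\dashv UF$.
So an ambijunction is the same as a Frobenius monad together with a module that
generates it ambidextrously. Now apply Theorem~\ref{thm:free}. \qed

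\subsection{Realizations in $\Set$ and $\Vect$}

When $\V$ is an ordinary category, the classification can be stated without any
homotopy theory. This covers Frobenius objects in ordinary monoidal categories,
where $\V=\Set$, and in linear ones, where $\V=\Vect$.

\begin{cor}\label{cor:ordinary}
Suppose that $\V$ is an ordinary category. Then $\Real(T)$ is equivalent to the
ordinary category of factorizations
\[
 N_T\xrightarrow{\ \partial\ }Z\xrightarrow{\ \pi\ }H_T
\]
of the norm in which $Z$ is a commutative monoid in $\V$, $\pi$ is a
homomorphism, and
\[
 z\,\partial(n)=\partial(\pi(z)\,n).
\]
\end{cor}

\Proof Here $\W$ is ordinary, so an $\E_2$-ideal is a commutative monoid in
$\W$. This is a commutative monoid $Z$, a $Z$-module $N$, and a module map
$\partial\maps N\to Z$ satisfying $\partial(n)n'=\partial(n')n$. An excisive map
to $\nu_T$ identifies $N$ with $N_T$ and forces $Z$ to act through $\pi$. The
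identity $\partial(n)n'=\partial(n')n$ then follows from the same identity for
$\nu_T$. \qed

\medskip

For example, let $\V=\Vect$ over a field $k$, let $M$ consist of the finite
dimensional vector spaces, and let $T$ be a Frobenius algebra with copairing
$\sum x_i\ten y_i$. Then $H_T$ is the usual centre of $T$. The bimodule maps
$T\to T\ten T$ are given by $1\mapsto\sum x_ia\ten y_i$, for a unique $a\in T$.
Define the Nakayama automorphism $\sigma$ by
$\sum x_i\ten by_i=\sum x_i\sigma(b)\ten y_i$. Every bimodule $T\ten X\ten T$ is
a finite sum of copies of $T\ten T$, so the coend may be computed on this one
object. We obtain
\[
 N_T=T/\operatorname{span}\{ab-\sigma(b)a\},\qquad \nu_T(a)=\sum x_iay_i .
\]
If $T$ is commutative then $\sigma=1$, so $N_T=H_T=T$, and the norm is
multiplication by the handle element $\omega=\sum x_iy_i$. This sharpens the
application to field theories in~\cite{Lauda}.

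\begin{cor}
Let $T$ be the commutative Frobenius algebra of a 2D topological quantum field
theory. The linear realizations of $T$ correspond to commutative $k$-algebras
$Z$ with a homomorphism $\pi\maps Z\to T$ and a $Z$-linear map
$\partial\maps T\to Z$ such that $\pi\partial(a)=\omega a$. The initial one is
obtained by adjoining a unit to $T$ with the product $a*b=\omega ab$. \qed
\end{cor}

Take $T=k[x]/(x^2)$ with $\varepsilon(1)=0$ and $\varepsilon(x)=1$, in
characteristic different from $2$. Then $\omega=2x$. Let $p=\partial(1)$ be the
unshaded disc drawn in the introduction. We find $\End(1_B)=k[p]/(p^3)$ in the
initial realization, and $\End(1_B)=k[p]/(p^2)$ in the terminal one. So the
relation $p^2=0$ holds for bimodules, but does not follow from the axioms of an
ambijunction generating $T$.

\subsection{Stable realizations}

Suppose finally that $\V$ is stable. By Lemma~\ref{lem:stable} the cofibre
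$\widehat H_T=H_T/N_T$ of the norm is an $\E_2$-algebra. We call it the
\emph{Tate-Hochschild cohomology} of $T$.

\begin{cor}\label{cor:tate}
If $\V$ is stable, then $\K\mapsto\End(1_B)/N_T$ is an equivalence
\[
 \Real(T)\simeq\Alg_{\E_2}(\V)_{/\widehat H_T}.
\]
The realization corresponding to $Q\to\widehat H_T$ has
$\End(1_B)\simeq H_T\times_{\widehat H_T}Q$.
\end{cor}

\Proof Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:stable}. \qed

\medskip

If $T$ is separable, so that the bimodule $T$ is a retract of $T\ten T$, then
the norm is invertible and $\widehat H_T=0$. Every realization then has
$\End(1_B)\simeq H_T\times Q$, where $Q$ is an arbitrary $\E_2$-algebra which
acts by zero on $F$. Apart from this factor, the realization is unique.

To see that the name of $\widehat H_T$ agrees with the classical one, let $\V$ be
the derived category of a field $k$, let $M$ be the perfect complexes, and let
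$T$ be a finite dimensional Frobenius algebra. The enveloping algebra $T^e$ is
self-injective. If $P\to T\to I$ are projective and injective resolutions by
bimodules, then the norm
\[
 \operatorname{RHom}_{T^e}(T,T^e)\ten^{\mathbb L}_{T^e}T\longrightarrow
 \operatorname{RHom}_{T^e}(T,T)
\]
is represented by $\Hom_{T^e}(T,P)\to\Hom_{T^e}(T,I)$. The cone of $P\to I$ is a
complete resolution of $T$. So the cohomology groups of $\widehat H_T$ are the
Tate groups $\widehat{\operatorname{Ext}}{}^n_{T^e}(T,T)$ of
Buchweitz~\cite{Buchweitz}. For symmetric algebras, compare the cone used by
Rivera and Wang~\cite{RW}. An $\E_2$-structure on a complex computing these
groups was constructed by Wang~\cite{Wang}; we do not compare it with ours.

Now take $Q$ in Corollary~\ref{cor:tate} to be the free $\E_2$-algebra on one
generator of cohomological degree $n\in\mathbb Z$. It follows that
$\widehat{\operatorname{Ext}}{}^n_{T^e}(T,T)$ is the set of equivalence classes
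of realizations of $T$ equipped with an identification $\End(1_B)/N_T\simeq Q$.

\end{document}
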